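\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,tikz,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\MeanSE}{MeanSE}
\DeclareMathOperator{\MaxSE}{MaxSE}
\DeclareMathOperator{\Clip}{Clip}

\title{A Short Proof of the Tight Lower Bounds for\\ Differentially Private Continual Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrison and Leeman recently determined, up to constant factors, the optimal $\ell_\infty$, mean squared and maximum per-coordinate squared error of $(\eps,\delta)$-differentially private continual counting, for all $0\le\eps\le1$ and $0\le\delta\le1/4$. We give a simpler proof of their lower bounds over this whole range. Flipping a block of the input adds a step to the prefix sums. The step tilts dyadic intervals that contain the block and leaves their siblings alone. A random interval is exchangeable with its sibling, so the step can stay hidden only if the error is already steep at many scales. The proof uses a binary tree, a single score and one application of Azuma's inequality.
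\end{abstract}

\section{Introduction}

Under differential privacy (DP) \cite{DMNS06}, the output distribution of an algorithm may depend only weakly on the data of any one person. In private \emph{continual counting} \cite{DNPR10,CSS11}, the data is a stream $x\in\bits^n$, and a mechanism $M$ has to estimate every running total $(A_nx)_t=x_1+\dots+x_t$. One measure of its quality is the expected worst error over time,
\[
\alpha_\infty(M)=\max_{x\in\bits^n}\E\,\|M(x)-A_nx\|_\infty .
\]
For fixed $\eps$, the Binary Tree Mechanism of \cite{DNPR10,CSS11} has error $O(\log^2n)$ with Laplace noise and $O(\log^{3/2}(n)\sqrt{\log(1/\delta)})$ with Gaussian noise. The $\Omega(\log n)$ packing bound of \cite{DNPR10} stood until Bairaktari and Larsen \cite{BL26} proved $\Omega(\log^{3/2}n)$. Bairaktari, Dahl and Larsen \cite{BDL26} and, concurrently, Harrison and Leeman \cite{HL26} then reached $\Omega(\log^2n)$ for pure DP.

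Two other standard measures are
\[
\MeanSE(M)=\max_{x}\frac1n\,\E\,\|M(x)-A_nx\|_2^2,
\qquad
\MaxSE(M)=\max_{x}\max_{t}\E\big[(M(x)-A_nx)_t^2\big].
\]
The second is never smaller than the first. Henzinger, Upadhyay and Upadhyay \cite{HUU23} showed that the optimal $\MeanSE$ is $\Theta(\log^2n)$ for fixed $\eps$ and small fixed $\delta$. Harrison and Leeman settled all three measures, including their dependence on $\eps$ and $\delta$. In an exposition of the early versions of their argument, Upadhyay \cite{Upa26} singled out its $4$-ary tree and its ``cross-parity'' comparisons as unnatural, and suggested that an easier proof should exist.

\subsection{Our contributions}

We give a short, self-contained proof of the main theorem of \cite{HL26}.

\begin{theorem}[Harrison and Leeman]\label{thm:main}
There are universal constants $c,C_0>0$ with the following property. Suppose that $n\ge1$, $0\le\eps\le1$ and $0\le\delta\le1/4$, and that $\eta=\max\{\eps,\delta\}$ satisfies $n\eta\ge C_0$. Put $L=\log(n\eta)$ and $U=1+\min\{L,\log(\eta/\delta)\}$, where $\log(\eta/0)=+\infty$. Then every $(\eps,\delta)$-DP mechanism $M\colon\bits^n\to\R^n$ has
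\[
\alpha_\infty(M)\ge c\,\frac{L^{3/2}\sqrt U}{\eta},
\qquad
\MaxSE(M)\ge\MeanSE(M)\ge c\,\frac{L^2U}{\eta^2}.
\]
\end{theorem}

The mechanism is arbitrary and may read the whole stream before answering. Matching upper bounds are given in \cite[Appendix A]{HL26}. We do not optimize $c$ and $C_0$, and our values are cruder than theirs.

The proof is simpler for three reasons; see also Table~\ref{tab:compare}.
\begin{enumerate}
\item \emph{Each interval is compared with its sibling.} The cross-parity rule of \cite{HL26} keeps the measurements away from the flipped block. We let them touch it. The flip changes the prefix sums by a monotone function, so it cannot move a measurement the wrong way.
\item \emph{The same score is read before and after the flip.} We show only that the score moves, and never try to locate the flip. There is then no centering, no sign to guess and no second martingale to analyze.
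\item \emph{Privacy is separated from the error measure.} Privacy forces many steep intervals, by an argument that mentions no norm. Turning steep intervals into error takes a few lines and no potential functions.
\end{enumerate}
The last point also yields a tight bound on mean absolute error (Appendix~\ref{app:l1}), which we have not seen stated before.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Harrison and Leeman} & \textbf{This paper}\\
\midrule
Tree & $4$-ary, cross-parity rule with four cases & binary, interval against sibling\\
Scores & two centered, one uncentered & one\\
Concentration & Azuma and a second-moment bound & Azuma\\
Link to the error & clipping loss charged to two potentials & variation of one sequence\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

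\paragraph{Closest earlier work.}
To our knowledge, the only earlier proof of the whole theorem is the one in \cite{HL26}. The first versions of that paper, explained in \cite{Upa26}, use an exponential score on the same $4$-ary tree and give tight bounds for pure DP and for polynomially small $\delta$. The proofs in \cite{BL26,BDL26} treat $\alpha_\infty$, are tight for constant $\delta$ and for $\delta=0$, and begin with a reduction to input-independent noise.

We keep several ideas of Harrison and Leeman: the hard distribution and its shifted residual, the use of probes, the summing of clipped differences along a random path, the combination of Azuma's inequality with group privacy, and the orders of magnitude of the parameters. They in turn credit flipped blocks to \cite{DNPR10}, random inputs to \cite{APST25}, and a related tree decoder to \cite{GKKMW23}. Our Lemma~\ref{lem:accuracy} is a stripped-down form of their telescoping argument, and accumulating differences of subtree maxima is due to Bairaktari and Larsen. We use no result of these papers as a black box.

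\section{Preliminaries}

Logarithms are natural unless a base is shown, and $[n]=\{1,\dots,n\}$. An \emph{interval} is a nonempty set of consecutive integers.

\paragraph{Privacy.}
Privacy enters the proof once, through its standard extension to groups.

\begin{definition}
A mechanism $M\colon\bits^n\to\R^n$ is $(\eps,\delta)$-DP if $\Pr[M(x)\in B]\le e^\eps\Pr[M(x')\in B]+\delta$ for every Borel set $B$ and all streams $x,x'$ that differ in at most one position.
\end{definition}

\begin{lemma}[Group privacy; see \cite{Vad17}]\label{lem:group}
If $M$ is $(\eps,\delta)$-DP and $x,x'$ differ in $k$ positions, then for every Borel set $B$,
\[
\Pr[M(x)\in B]\le e^{k\eps}\Pr[M(x')\in B]+\delta_k,
\qquad\text{where }\ \delta_k=\delta\sum_{i=0}^{k-1}e^{i\eps}.
\]
\end{lemma}
\begin{proof}
Change the $k$ positions one at a time, applying the definition at each change.
\end{proof}

\paragraph{Probe functions.}
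A \emph{probe} summarizes a vector $z\in\R^n$ on an interval $I$ by one number $\phi_I(z)$. We use the \emph{max probe} $\phi_I(z)=\max_{t\in I}z_t$ for $\alpha_\infty$, and the \emph{mean probe} $\phi_I(z)=\frac1{|I|}\sum_{t\in I}z_t$ for $\MeanSE$. Both are nondecreasing in each coordinate and commute with adding a constant. Therefore
\begin{equation}\label{eq:probe}
\min_{t\in I}\,(y_t-z_t)\ \le\ \phi_I(y)-\phi_I(z)\ \le\ \max_{t\in I}\,(y_t-z_t).
\end{equation}

\paragraph{Martingales.}
The proof of Theorem~\ref{thm:main} quotes one outside result.

\begin{lemma}[Azuma's inequality \cite{Azu67}]\label{lem:azuma}
Let $\xi_1,\dots,\xi_H$ be random variables with $|\xi_h|\le b$ and $\E[\xi_h\mid\xi_1,\dots,\xi_{h-1}]=0$ for all $h$. Then for every $t>0$,
\[
\Pr\big[\,|\xi_1+\dots+\xi_H|\ge t\,\big]\le2\exp\big(-t^2/(2Hb^2)\big).
\]
\end{lemma}

\section{The lower bounds}

\subsection{Proof overview}

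Halve the time axis repeatedly, keeping a random half each time, until a block $J$ of length $k$ remains. This takes about $H\approx\log_2(n/k)$ steps. The \emph{slope} of a vector on an interval is its probe on the last quarter minus its probe on the first quarter. We bound the slopes of the error along the path to $J$ from both sides.
\begin{itemize}
\item \textbf{Accuracy upper bound (Lemma~\ref{lem:accuracy}).} Along the path, maxima form a monotone sequence and means form a martingale. So, up to constants, the expected sum of the absolute slopes is at most the $\ell_\infty$ error for the max probe, and at most $\sqrt H$ times the root mean squared error for the mean probe.
\item \textbf{Privacy lower bound (Lemma~\ref{lem:privacy}).} Measure error in units of $k$, and clip the slopes at height about $a$. Add them up along the path and subtract those of the discarded halves. By symmetry, this score is of order $a\sqrt H$. If few slopes are clipped, flipping the input on $J$ moves the score by order $H$ (Figure~\ref{fig:step}). Such a deviation has probability $e^{-\Omega(H/a^2)}$, and group privacy allows this to grow only by a factor $e^{k\eps}$, plus $\delta_k$. So many slopes must exceed $a\approx\sqrt{H/(1+k\eps)}$.
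\end{itemize}
With $k\approx U/\eta$, these slopes have size $ka\approx\sqrt{LU}/\eta$ in the original units. This is the scale of the noise that the Binary Tree Mechanism adds at each node.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=1cm]
\foreach \x in {0,6}{
  \fill[blue!10] (\x,-0.2) rectangle (\x+1.5,1.2);
  \fill[blue!10] (\x+4.5,-0.2) rectangle (\x+6,1.2);
  \draw (\x,-0.2) rectangle (\x+6,1.2);
  \node at (\x+0.75,0.5) {$-$};
  \node at (\x+5.25,0.5) {$+$};
}
\draw[very thick,red!70!black] (0,0) -- (2.4,0) -- (2.7,1) -- (12,1);
\node[above] at (2.55,1.2) {$J$};
\node[left] at (0,0) {\small $0$};
\node[right] at (12,1) {\small $1$};
\node[below] at (3,-0.25) {\small kept half: the slope rises by $1$};
\node[below] at (9,-0.25) {\small sibling: the slope is unchanged};
\end{tikzpicture}
\caption{The effect of adding a unit step at $J$, at one level of the tree. The probed quarters are shaded. If $J$ falls in a shaded quarter, the slope of the kept half rises by some amount in $[0,1]$.}
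\label{fig:step}
\end{figure}

\subsection{Tree setup and definitions}

Fix either probe and a positive integer $k\le n/8$. Let $H=\lfloor\log_2(n/k)\rfloor-2\ge1$ and $q=k2^{H+2}$, so that $n/2<q\le n$. Cut $[q]$ into $2^{H+2}$ consecutive \emph{blocks} of length $k$.
\begin{itemize}
\item \textbf{Random path.} Let $I_0=[q]$. For $h=1,\dots,H+2$, a fresh fair coin makes $I_h$ the left or the right half of $I_{h-1}$, and $\bar I_h$ denotes the other half. The last interval $J=I_{H+2}$ is a uniformly random block, and it determines the path.
\item \textbf{Slopes.} If $I$ is an interval whose length is divisible by $4$, let $I^-$ and $I^+$ be its first and last quarters, and put
\[
d_I(z)=\phi_{I^+}(z)-\phi_{I^-}(z).
\]
\item \textbf{Random input.} The stream $X\in\bits^n$ is constant on each block, with an independent fair bit for each block, and is zero after time $q$. The normalized error is
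\[
Z=\big(M(X)-A_nX\big)/k.
\]
The path, the input and the coins of $M$ are independent. In particular, $Z$ is independent of $J$.
\end{itemize}

\subsection{Tree lemmas}

\begin{lemma}[Accuracy upper bound]\label{lem:accuracy}
For every fixed $z\in\R^n$,
\[
\sum_{h=1}^H\E\,|d_{I_h}(z)|\ \le\
\begin{cases}
16\,\|z\|_\infty&\text{for the max probe,}\\
16\sqrt{H/n}\;\|z\|_2&\text{for the mean probe.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $f_h=\phi_{I_h}(z)$ and $V=\sum_{h=1}^{H+1}|f_{h+1}-f_h|$. Given $I_h$, the interval $I_{h+2}$ is a uniformly random quarter of it, so
\[
|d_{I_h}(z)|\le|\phi_{I_h^+}(z)-f_h|+|\phi_{I_h^-}(z)-f_h|\le4\,\E\big[\,|f_{h+2}-f_h|\ \big|\ I_h\big].
\]
Hence the sum in the lemma is at most $8\,\E V$.

For the max probe, $f_h$ is nonincreasing in $h$, so $V=f_1-f_{H+2}\le2\|z\|_\infty$.

For the mean probe, $\E[f_{h+1}\mid I_h]=f_h$, so $\E(f_{h+1}-f_h)^2=\E f_{h+1}^2-\E f_h^2$. By Cauchy--Schwarz, and because $f_{H+2}$ is the mean of $z$ on a uniformly random block,
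\[
(\E V)^2\le(H+1)\,\E f_{H+2}^2\le(H+1)\,\frac{\|z\|_2^2}{q}\le\frac{4H}{n}\,\|z\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}[Privacy lower bound]\label{lem:privacy}
Let $M$ be $(\eps,\delta)$-DP and let $\kappa\ge1$. Suppose that $k\eps\le\kappa$, that $\delta_k\le1/3$, and that $a:=2^{-9}\sqrt{H/\kappa}\ge1$. Then, for either probe,
\[
\sum_{h=1}^H\Pr\big[\,|d_{I_h}(Z)|>a\,\big]\ \ge\ \frac H{16}.
\]
\end{lemma}

\begin{proof}
Let $\Clip(x)$ be the point of $[-2a,2a]$ nearest to $x$, and define the score\footnote{With the mean probe and no clipping, this resembles Petermichl's dyadic model of the Hilbert transform \cite{Pet00}. We make no use of the analogy.}
\[
S(J,z)=\sum_{h=1}^H\Big(\Clip\big(d_{I_h}(z)\big)-\Clip\big(d_{\bar I_h}(z)\big)\Big).
\]
Let $X'$ be $X$ with the block $J$ flipped. Using the same run of $M$ as in $Z$, put
\[
Y=\big(M(X)-A_nX'\big)/k,\qquad G=|S(J,Y)-S(J,Z)|.
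\]
We bound $\E G$ from below and from above.

\medskip\noindent\emph{The step moves the score.}
We have $Y=Z+s\rho$, where $s\in\{-1,1\}$ and $\rho_t=|J\cap[t]|/k$. The vector $\rho$ is nondecreasing, and equals $0$ before $J$ and $1$ after $J$. By \eqref{eq:probe}, on any interval the probe changes by $s$ times a number between the minimum and the maximum of $\rho$ there. Consequently
\[
d_I(Y)=d_I(Z)+s\gamma_I\qquad\text{for some }\gamma_I\in[0,1],
\]
with $\gamma_I=0$ if $I$ is disjoint from $J$, and $\gamma_I=1$ if $J$ lies in the middle half of $I$. Every sibling $\bar I_h$ is disjoint from $J$, so
\[
s\big(S(J,Y)-S(J,Z)\big)=\sum_{h=1}^H s\Big(\Clip\big(d_{I_h}(Z)+s\gamma_{I_h}\big)-\Clip\big(d_{I_h}(Z)\big)\Big).
\]
Each summand lies in $[0,1]$, because $\Clip$ is nondecreasing and $1$-Lipschitz. Thus the sum equals $G$, and $G\le H$. Since $a+1\le2a$, the $h$th summand equals $1$ whenever $J$ lies in the middle half of $I_h$ and $|d_{I_h}(Z)|\le a$. The first of these events has probability $1/2$. Therefore
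\begin{equation}\label{eq:moves}
\E G\ \ge\ \frac H2-\sum_{h=1}^H\Pr\big[\,|d_{I_h}(Z)|>a\,\big].
\end{equation}

\noindent\emph{Privacy keeps the score small.}
Condition on $Z$. Given $I_0,\dots,I_{h-1}$, the intervals $I_h$ and $\bar I_h$ are the two halves of $I_{h-1}$ in random order. So the $h$th term of $S(J,Z)$ has mean zero given the earlier terms, and its absolute value is at most $4a$. Applying Lemma~\ref{lem:azuma} and averaging over $Z$ gives
\[
\Pr\big[\,|S(J,Z)|\ge H/32\,\big]\le2\exp\big(-H/(2^{15}a^2)\big)=2e^{-8\kappa}.
\]
The pair $(J,X')$ has the same distribution as $(J,X)$, so this bound also holds with $Z$ replaced by $Z'=(M(X')-A_nX')/k$. For fixed $J$ and $X$, the scores $S(J,Y)$ and $S(J,Z')$ are one and the same continuous function applied to $M(X)$ and to $M(X')$. Applying Lemma~\ref{lem:group} and averaging over $J$ and $X$ gives
\[
\Pr\big[\,|S(J,Y)|\ge H/32\,\big]\le e^{\kappa}\cdot2e^{-8\kappa}+\tfrac13 .
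\]
Hence $\Pr[G\ge H/16]\le4e^{-7}+\frac13<\frac38$. As $G\le H$, we get $\E G\le\frac H{16}+\frac{3H}8=\frac H2-\frac H{16}$. Comparing with \eqref{eq:moves} proves the lemma.
\end{proof}

\subsection{Main result}

It remains to choose the block length.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=2^{-19}$ and $C_0=e^{2/\beta}$. Then $L\ge2/\beta$ and $1\le U\le1+L$. Set
\[
k=\lceil\beta U/\eta\rceil,\qquad \kappa=1+\beta U .
\]
The three hypotheses of Lemma~\ref{lem:privacy} hold:
\begin{itemize}
\item Since $(k-1)\eta\le\beta U$ and $\eta\le1$, we have $k\eps\le k\eta\le\kappa$.
\item The definition of $U$ gives $\delta\le\eta e^{1-U}$. Using $Ue^{1-U/2}\le2$,
\[
\delta_k\le\delta+(k-1)\,\delta\,e^{(k-1)\eta}\le\tfrac14+\beta Ue^{1-U+\beta U}\le\tfrac14+2\beta<\tfrac13 .
\]
\item We have $\kappa\le2+\beta L\le2^{-18}L$. So $n/k\ge n\eta/\kappa\ge e^L/L\ge2^{L+3}$. This gives $k\le n/8$ and $H\ge L\ge2^{18}\kappa$, and hence $a\ge1$.
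\end{itemize}
Lemma~\ref{lem:privacy} and Markov's inequality now give $\sum_{h=1}^H\E|d_{I_h}(Z)|\ge aH/16$ for both probes. Applying Lemma~\ref{lem:accuracy} conditionally on $Z$, we obtain
\[
\E\|Z\|_\infty\ge2^{-8}aH,\qquad \frac{\E\|Z\|_2}{\sqrt n}\ge2^{-8}a\sqrt H .
\]
Since $H\ge L$ and $\kappa\le2U$,
\begin{equation}\label{eq:ka}
ka\ \ge\ \frac{\beta U}{\eta}\cdot2^{-9}\sqrt{\frac L{2U}}\ \ge\ 2^{-29}\,\frac{\sqrt{LU}}{\eta}.
\end{equation}
The error on the worst input is at least the average error on $X$, so
\begin{align*}
\alpha_\infty(M)&\ge k\,\E\|Z\|_\infty\ge2^{-37}\,\frac{L^{3/2}\sqrt U}{\eta},\\
\MaxSE(M)\ge\MeanSE(M)&\ge\frac{k^2}{n}\big(\E\|Z\|_2\big)^2\ge2^{-74}\,\frac{L^2U}{\eta^2}.
\end{align*}
The theorem follows with $c=2^{-74}$.
\end{proof}

\section{Acknowledgments}

Theorem~\ref{thm:main} and its hard distribution are due to Harrison and Leeman, whose work builds on that of Bairaktari and Larsen.

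\paragraph{AI methodology.}
This paper was written by an AI model, Claude, starting from the text of \cite{HL26}. Its proofs have not been checked by a human referee or a proof assistant.

\appendix
\section{Lower bound for mean absolute error}\label{app:l1}

This appendix is not needed for Theorem~\ref{thm:main}. It applies Lemma~\ref{lem:privacy} to one more error measure. We use Burkholder's weak-type inequality \cite{Bur66}, with the constant found by Cox \cite{Cox82}: for every real martingale $f_1,\dots,f_m$ and every $\lambda>0$,
\begin{equation}\label{eq:burkholder}
\Pr\Big[\sum_{h=1}^{m-1}(f_{h+1}-f_h)^2\ge\lambda^2\Big]\le\frac{\sqrt e}{\lambda}\,\E|f_m| .
\end{equation}

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, with $C_0$ as in its proof, every $(\eps,\delta)$-DP mechanism $M$ satisfies
\[
\max_{x\in\bits^n}\frac1n\,\E\,\|M(x)-A_nx\|_1\ \ge\ 2^{-42}\,\frac{L\sqrt U}{\eta}.
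\]
\end{corollary}

\begin{proof}
Use the mean probe and the values of $k$, $H$ and $a$ from the proof of Theorem~\ref{thm:main}. Fix $z\in\R^n$. The sequence $f_h=\phi_{I_h}(z)$ is a martingale with $\E|f_{H+2}|\le\|z\|_1/q\le2\|z\|_1/n$. Let $N$ be the number of $h\in[H+1]$ with $|f_{h+1}-f_h|>a/4$. By \eqref{eq:burkholder} with $\lambda=a\sqrt r/4$,
\[
\E N=\sum_{r=1}^{H+1}\Pr[N\ge r]\le\sum_{r=1}^{H+1}\frac{16\,\|z\|_1}{an\sqrt r}\le\frac{64\sqrt H\,\|z\|_1}{an}.
\]
If $|d_{I_h}(z)|>a$, then the probe on $I_h^-$ or on $I_h^+$ differs from $f_h$ by more than $a/2$. So, given such an $I_h$, with probability at least $1/4$ one of $|f_{h+1}-f_h|$ and $|f_{h+2}-f_{h+1}|$ exceeds $a/4$. Therefore $\sum_{h=1}^H\Pr[\,|d_{I_h}(z)|>a\,]\le8\,\E N$. Averaging over $z=Z$ and using Lemma~\ref{lem:privacy} gives $\E\|Z\|_1/n\ge2^{-13}a\sqrt H$. Multiply by $k$, and use \eqref{eq:ka} and $H\ge L$.
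\end{proof}

Mean absolute error is at most $\sqrt{\MeanSE}$, so the upper bounds of \cite[Appendix A]{HL26} show that this is tight up to a constant factor.

\end{document}
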